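\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deftn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\RQ}{\mathcal{R}_Q}
\newcommand{\RO}{\mathcal{R}_Q^{\circ}}
\newcommand{\tRQ}{\widetilde{\mathcal{R}}_Q}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\bdim}{\operatorname{\mathbf{dim}}}
\newcommand{\tchi}{\widetilde{\chi}}

\title[Almost split complexes from order ideals]{Purely exact almost split complexes from order ideals of forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

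\begin{document}

\begin{abstract}
To an acyclic quiver without multiple edges, Casbi associates a monoidal category of tensor products of representations. His main theorem asserts that each indecomposable object is the first term of a purely exact almost split complex, unique up to homotopy. We show that this statement is false as written, already in type $A_3$. It becomes true, for all such quivers, once objects remember their ordered factorization into generators, and we give a short proof of it in this form. The complex is a sum over the order ideals of a forest, and Hom functors split it into Koszul complexes. Neither exceptional sequences nor mapping cones are needed. The formula for standard truncated $q$-characters as Euler characteristics follows directly.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivations}

The $q$-characters of Frenkel and Reshetikhin \cite{FR}, in the truncated form due to Hernandez and Leclerc \cite{HL10}, connect representations of quantum affine algebras with cluster algebras. Casbi \cite{Cas0,Cas} proposed to lift them to chain complexes resembling the higher almost split sequences of Iyama \cite{Iya}.

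Let $Q$ be a finite acyclic quiver without multiple edges. For each arrow $\alpha$ of a slightly larger quiver $\overline{Q}$, the paper \cite{Cas} constructs a tensor product $M_\alpha$ of indecomposable $\kk Q$-modules and a morphism $\eta_\alpha$ with domain $M_\alpha$. These data, the non-projective indecomposable modules and all braidings generate a linear monoidal category $\RQ$. The indecomposable objects considered there are the products
\begin{equation}\label{eq:standard}
 M = X\otimes M_{\alpha_1}\otimes\cdots\otimes M_{\alpha_r},
\end{equation}
where $X$ is a tensor product of non-projective indecomposables. The main theorem \cite[Theorem 1.1]{Cas} asserts that each such $M$ is the first term of an almost split complex, unique up to homotopy, which is \textbf{purely exact}: it stays exact when tensored on the left with any object. The argument goes through mutations of exceptional sequences, reflection functors, inclusions of multisets and iterated mapping cones. We know of no other treatment, and our aim is to replace these steps by a direct construction.

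\subsection{A necessary correction}

The theorem cannot be proved verbatim. In Proposition~\ref{prop:false} we show that right exactness fails in $\RQ$ for $Q=1\to2\to3$, and that pure left exactness fails for $Q=2\leftarrow1\to3$. In both cases, two different products of generators define the same object, which therefore has too many morphisms. Such coincidences are meant to be excluded by the unique factorization statement \cite[Corollary 6.4]{Cas}, but the second example contradicts that statement as well.

We therefore build unique factorization into the definition. We keep the objects $M_\alpha$ and the morphisms $\eta_\alpha$, and we order the tensor factors so that $\eta_\alpha$ is a module homomorphism
\[
 \eta_\alpha : M_\alpha\longrightarrow M_{\beta_1}\otimes\cdots\otimes M_{\beta_s}\otimes X_\alpha ,
\]
where $\beta_1,\dots,\beta_s$ are the arrows ending at the source of $\alpha$ and $X_\alpha$ collects the remaining factors. No braiding is then needed, and none is adjoined. The indecomposable objects of the resulting category $\RO$ are the \textbf{words} whose letters are the $M_\alpha$, the $X_\alpha$ and the non-projective indecomposables, different words being different objects (Definition~\ref{def:category}).

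\subsection{Purely exact complexes in $\RO$}

We call a word \textbf{standard} if it contains no letter $X_\alpha$. Every product \eqref{eq:standard} is a standard word, so the following result gives the whole conclusion of \cite[Theorem 1.1]{Cas}, with $\RO$ in place of $\RQ$.

\begin{thm}\label{thm:main}
Let $Q$ be a finite acyclic quiver without multiple edges and let $M$ be an indecomposable object of $\RO$.
\begin{enumerate}
\item Up to homotopy, there is exactly one left almost split complex $C_\bullet(M)$ in $\RO$ with $C_0=M$. It is purely left exact.
\item If $M$ is standard, then $C_\bullet(M)$ is purely exact and almost split, on both sides.
\end{enumerate}
\end{thm}

The proof has two ingredients. First, the factors of $M_\alpha$ have explicit bases, consisting of paths in reorientations of $Q$, and the properties we need can be read off these bases. Second, $C_\bullet(M)$ has a closed form, with one summand for each order ideal of a forest. All the exactness statements then reduce to the exactness of a Koszul complex of vector spaces.

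\subsection{Euler characteristics}

The closed form also gives the identity of \cite[Theorem 1.2]{Cas}. That identity involves a functor $\mathcal D_Q$ to the hammock category, but only through the classes of its values. In Section~\ref{sec:euler} we define these classes directly, as Laurent monomials $\wt(-)$.

\begin{thm}\label{thm:euler}
Suppose that $Q$ has a height function. Let $M=M_{\alpha_1}\otimes\cdots\otimes M_{\alpha_r}$ and let $\Delta(\mathfrak m)$ be the standard module with dominant monomial $\mathfrak m=\wt(M)$. Then
\[
 \sum_{n\ge0}(-1)^n\wt\bigl(C_n(M)\bigr)\Big|_{F_i=-1}=\tchi_q(\Delta(\mathfrak m)).
\]
\end{thm}

We do not reconstruct the functor $\mathcal D_Q$ itself, and we do not treat the result on simple modules in type $A$ \cite[Theorem 1.3]{Cas}.

\subsection{Earlier work}

The objects $M_\alpha$, the morphisms $\eta_\alpha$ and their vanishing relation are due to Casbi \cite{Cas}. We construct them afresh, and no result of \cite{Cas} enters our proofs. Ringel \cite{Rin} showed that exceptional modules have tree bases. Our path bases are explicit examples, and the maps between them are graph maps in the sense of Crawley-Boevey \cite{CB}. Proving exactness by evaluating at one object and recognizing a Koszul complex is a classical device; the closest instance we know is the resolution of antichain modules by Iyama and Marczinzik \cite[Theorem 2.2]{IM}. In other settings, higher almost split sequences have been obtained from Koszul complexes \cite[Section 5]{IT} and from tensor products \cite{Pas}. Writing $X_\alpha$ on the right lets us use the familiar unique readability of postfix notation.

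\subsection{Outline of the paper}

Section~\ref{sec:modules} introduces the path modules and Section~\ref{sec:category} the category $\RO$. Both theorems are proved in Section~\ref{sec:complexes}. Section~\ref{sec:false}, on which these proofs do not depend, contains the counterexamples in $\RQ$.

\section{A family of path modules in $\mathrm{mod}\,\kk Q$}\label{sec:modules}

As in \cite{Cas}, the field $\kk$ is algebraically closed of characteristic zero, although the proof of Theorem~\ref{thm:main} works over any field. We write $P_i$ and $I_i$ for the indecomposable projective and injective representations at a vertex $i$, and $s(\alpha)$ for the source of an arrow $\alpha$.

Number the vertices $1,\dots,N$ so that $i<j$ for every arrow $i\to j$. List the $m$ arrows in the lexicographic order of the pairs $(i,j)$, and let $t_\alpha\in\{0,\dots,m-1\}$ be the rank of $\alpha$. For $0\le t\le m$, let $Q^{(t)}$ be obtained from $Q$ by replacing each arrow $\alpha$ with $t_\alpha<t$ by its reverse $\alpha^*$. The quiver $Q^{(t)}$ is acyclic. This is clear for $t=m$. If $t<m$ and $a\to b$ is the arrow of rank $t$, then all arrows of $Q^{(t)}$ go from left to right in the list
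\[
 a+1,\dots,b-1,\quad a,\quad b,\dots,N,\quad a-1,\dots,1 .
\]

\begin{deftn}
Let $x_i^{(t)}$ be the representation of $Q$ whose space at a vertex $u$ has as basis the paths from $i$ to $u$ in $Q^{(t)}$. An arrow $\alpha:u\to v$ acts on such a path as follows. If $t_\alpha\ge t$, it appends $\alpha$. If $t_\alpha<t$, it deletes the last step when this step is $\alpha^*$, and gives $0$ otherwise.
\end{deftn}

In particular $x_i^{(0)}=P_i$ and $x_i^{(m)}=I_i$.

\begin{lem}\label{lem:paths}
\begin{enumerate}
\item If $t\le t'$, then $\Hom(x_i^{(t)},x_i^{(t')})\neq0$.
\item If $\beta:j\to i$ is an arrow and $t=t_\beta$, then
\[
 x_i^{(t+1)}\simeq x_j^{(t)},\qquad x_i^{(t+1)}\not\simeq x_i^{(t)},\qquad \Hom(x_i^{(t)},I_j)=0 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Consider the edges of rank $t,\dots,t'-1$. In $x_i^{(t)}$ they are never deleted, so the paths using one of them span a submodule $A$. In $x_i^{(t')}$ they are never appended, so the paths using none of them span a submodule $B$. The modules $x_i^{(t)}/A$ and $B$ have the same basis and the same action, the edges in question acting by zero on both. They are nonzero because they contain the lazy path $e_i$.

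(2) By acyclicity, a path from $j$ in $Q^{(t)}$ can use $\beta$ only as its first step, and a path from $i$ in $Q^{(t+1)}$ can use $\beta^*$ only as its first step. Erase this step where it occurs. The bases of $x_j^{(t)}$ and $x_i^{(t+1)}$ then both become the set of paths starting at $i$ or $j$ in $Q^{(t)}\setminus\{\beta\}$. In both modules $\beta$ sends $e_j$ to $e_i$ and kills the other basis vectors, and the other arrows act by the same rule. Hence the two modules are isomorphic. Finally, $Q^{(t)}$ has no path from $i$ to $j$, so $x_i^{(t)}$ vanishes at $j$, whereas $x_j^{(t)}$ does not. This gives the last two assertions.
\end{proof}

\section{The category $\RO$}\label{sec:category}

\subsection{The generators}\label{sec:generators}

We work in $\tRQ=\bigoplus_{l\ge0}\mathrm{mod}\,(\kk Q)^{\otimes l}$, which is monoidal for the tensor product over $\kk$. Let $\overline Q$ be obtained from $Q$ by adding a vertex $*$ and an arrow $i\to *$ for each sink $i$, and put $t_\alpha=m$ for these new arrows. Note that $t_\beta<t_\alpha$ whenever $\beta$ ends at $s(\alpha)$.

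Let $\alpha$ be an arrow of $\overline Q$ with source $i$. In the sequence $x_i^{(0)},\dots,x_i^{(t_\alpha)}$, delete each term isomorphic to its predecessor. Call the remaining terms $z_1,\dots,z_l$, so that $z_1=P_i$ and $z_l\simeq x_i^{(t_\alpha)}$, and put $z_{l+1}=I_i$. Using Lemma~\ref{lem:paths}(1), choose nonzero maps $f_k:z_k\to z_{k+1}$ for $1\le k\le l$.

By induction on $t_\alpha$ we construct a morphism $\eta_\alpha:M_\alpha\to M'_\alpha$ which is a tensor product, in some order, of $f_1,\dots,f_l$ and of identity maps. The domain of $f_l$ will be called the \textbf{marked factor} of $M_\alpha$. Let $\beta_1,\dots,\beta_s$ be the arrows ending at $i$. By Lemma~\ref{lem:paths}(2), the modules $x_i^{(t_{\beta_u}+1)}$ for $1\le u\le s$ are $s$ different terms of the list $z_2,\dots,z_l$, and we may identify them with the marked factors of $M_{\beta_1},\dots,M_{\beta_s}$. Let $X_\alpha$ be the tensor product of the other terms of $z_2,\dots,z_{l+1}$, and set
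\begin{equation}\label{eq:Mprime}
 M'_\alpha:=M_{\beta_1}\otimes\cdots\otimes M_{\beta_s}\otimes X_\alpha .
\end{equation}
Each $z_{k+1}$ now has an assigned place in $M'_\alpha$. We define $M_\alpha$ by putting $z_k$ in that place instead, for $1\le k\le l$. The morphism $\eta_\alpha$ is $f_k$ in that place and the identity in all unassigned places.

The construction gives
\begin{equation}\label{eq:relation}
 \eta_\alpha\neq0,\qquad (\id\otimes\eta_{\beta_u}\otimes\id)\circ\eta_\alpha=0\quad(1\le u\le s).
\end{equation}
Indeed, $\eta_\alpha$ is a tensor product of nonzero linear maps. In the place of the marked factor of $M_{\beta_u}$, the composite is a map $x_i^{(t_{\beta_u})}\to I_{s(\beta_u)}$, which is zero by Lemma~\ref{lem:paths}(2).

\begin{example}\label{ex:linear}
For $Q=1\xrightarrow{\beta}2\xrightarrow{\alpha}3$ we get $\eta_\beta:P_1\to I_1$ and $\eta_\alpha:P_2\otimes P_1\to P_1\otimes I_2$. The relation \eqref{eq:relation} holds because the composite $P_2\to P_1\to I_1$ is zero.
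\end{example}

These are the generators of \cite{Cas}, up to the order of the factors. We check this in Remark~\ref{rk:comparison}, but the proofs only use \eqref{eq:Mprime} and \eqref{eq:relation}.

\subsection{Words and their morphisms}

\begin{deftn}\label{def:category}
The \textbf{active letters} are the symbols $M_\alpha$. The \textbf{neutral letters} are the symbols $X_\alpha$ and one symbol for each non-projective indecomposable module. A \textbf{word} is a finite sequence of letters, written as a tensor product; it has an underlying object in $\tRQ$. We regard $M'_\alpha$ as the word \eqref{eq:Mprime}. An \textbf{elementary morphism} is a map
\[
 \id_U\otimes\eta_\alpha\otimes\id_V:\ U\otimes M_\alpha\otimes V\longrightarrow U\otimes M'_\alpha\otimes V
\]
where $U,V$ are words. The objects of the monoidal category $\RO$ are the finite direct sums of words. For words $W$ and $T$, the space $\Hom(W,T)$ is the span, in $\tRQ$, of the (possibly empty) composites of elementary morphisms leading from the word $W$ to the word $T$.
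\end{deftn}

Let $S$ be a set of positions of active letters in a word $W$. Applying the appropriate $\eta_\alpha$ at each position of $S$ gives a morphism $\eta_S:W\to W_S$.

\begin{lem}\label{lem:basis}
For words $W$ and $T$, there is at most one $S$ with $W_S=T$. If there is one, then $\eta_S$ is a basis of $\Hom(W,T)$. Otherwise $\Hom(W,T)=0$.
\end{lem}

\begin{proof}
Elementary morphisms acting on disjoint parts of a word commute. If a step of a composite acts on a letter created by an earlier step, we can therefore make these two steps consecutive, and the composite vanishes by \eqref{eq:relation}. Every other composite is some $\eta_S$, which is a tensor product of nonzero maps and hence nonzero. If $S\ne S'$, consider the rightmost position where they differ, with letter $M_\alpha$ say. At the same distance from the right end, one of $W_S$, $W_{S'}$ has the letter $M_\alpha$ and the other has $X_\alpha$.
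\end{proof}

In particular each word has endomorphism ring $\kk$, so the indecomposable objects of $\RO$ are the words. They are pairwise non-isomorphic, since $\eta_S$ raises the number of neutral letters by $|S|$.

\section{Exact complexes and their Euler characteristics}\label{sec:complexes}

\subsection{Definitions and classical facts}

We use the notions of \cite[Section 7.1]{Cas}, phrased in terms of Hom functors. Let $C_\bullet=(C_0\xrightarrow{d_0}\cdots\xrightarrow{d_{\ell-1}}C_\ell)$ be a complex in a $\kk$-linear additive monoidal category.

\begin{deftn}
The complex $C_\bullet$ is \textbf{left exact} if, for every object $T$, the complex $\Hom(C_\bullet,T)$ is exact at $\Hom(C_n,T)$ for all $n>0$. It is \textbf{right exact} if, for every $T$, the complex $\Hom(T,C_\bullet)$ is exact at $\Hom(T,C_n)$ for all $n<\ell$. It is \textbf{purely} left or right exact if $W\otimes C_\bullet$ has the corresponding property for every object $W$.

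A left exact complex is \textbf{left almost split} if it is not split (that is, not contractible), $C_0$ is indecomposable, and $d_0$ factors every morphism out of $C_0$ other than the split monomorphisms. \textbf{Right almost split} complexes are defined dually, using $C_\ell$ and $d_{\ell-1}$. When no side is mentioned, both are meant.
\end{deftn}

The next lemma is the usual comparison argument; see for instance \cite{Jas}.

\begin{lem}\label{lem:unique}
In a left almost split complex, $d_0$ is not a split monomorphism. Two left almost split complexes with the same first term are homotopy equivalent.
\end{lem}

\begin{proof}
Left exactness says that $\Hom(C_\bullet,-)$ is a projective resolution of the functor $\operatorname{Coker}\Hom(d_0,-)$. By the comparison theorem and Yoneda's lemma, this functor determines $C_\bullet$ up to homotopy. If $d_0$ were a split monomorphism, the functor would vanish and $C_\bullet$ would be contractible. Consequently the first differentials of two left almost split complexes with the same first term factor through each other, and the two cokernels coincide.
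\end{proof}

Let $\Phi$ be a finite set with a total order $\prec$. For $J\subseteq\Phi$ and $p\notin J$, put $\varepsilon(J,p)=(-1)^{|\{q\in J\,:\,q\prec p\}|}$. For $A\subseteq B\subseteq\Phi$, the \textbf{cube} $[A,B]$ is the complex of vector spaces with basis $v_J$, $A\subseteq J\subseteq B$, and differential
\[
 v_J\longmapsto\sum_{p\in B\setminus J}\varepsilon(J,p)\,v_{J\cup\{p\}} .
\]
This is the Koszul complex given by exterior multiplication by the sum of the basis vectors of $\kk^{B\setminus A}$. Hence $[A,B]$ and its dual are exact whenever $A\neq B$.

\subsection{The complex of order ideals}

Fix a word $M$. Its \textbf{forest} $\Phi$ has one root labelled $\alpha$ for each occurrence of a letter $M_\alpha$ in $M$, and each node labelled $\alpha$ has one child labelled $\beta$ for each arrow $\beta$ ending at $s(\alpha)$. It is finite because $Q$ is acyclic. We view $\Phi$ as a poset whose minimal elements are the roots, so an \textbf{ideal} is a set of nodes closed under taking parents. For the signs, we also fix an arbitrary total order $\prec$ on $\Phi$.

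For an ideal $J$, let $M_J$ be the word obtained from $M$ by making the substitution $M_\alpha\mapsto M'_\alpha$ at every node of $J$, parents before children. The active letters of $M_J$ correspond to the elements of $\min(\Phi\setminus J)$. For ideals $J\subseteq K$ we have
\begin{equation}\label{eq:antichain}
 K\setminus J\subseteq\min(\Phi\setminus J)\iff K\setminus J\text{ is an antichain}\iff K\setminus J\subseteq\max K .
\end{equation}
When these conditions hold, let $\eta_{J,K}:M_J\to M_K$ be the morphism $\eta_{K\setminus J}$. Otherwise put $\eta_{J,K}=0$. Then
\begin{equation}\label{eq:compose}
 \eta_{K,L}\circ\eta_{J,K}=\eta_{J,L}\qquad\text{for all ideals }J\subseteq K\subseteq L .
\end{equation}
Indeed, this is clear if $L\setminus J$ is an antichain. If it is not, it contains a node together with one of its children, and the left side vanishes by \eqref{eq:relation}.

We define $C_\bullet(M)$ by
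\[
 C_n(M):=\bigoplus_{J\text{ ideal},\ |J|=n}M_J,\qquad
 d|_{M_J}:=\sum_{p\in\min(\Phi\setminus J)}\varepsilon(J,p)\,\eta_{J,J\cup\{p\}} .
\]
The component of $d^2$ from $M_J$ to $M_{J\cup\{p,q\}}$ is zero by \eqref{eq:compose} if $p$ and $q$ are comparable, and it is a sum of two opposite terms if they are not. So $C_\bullet(M)$ is a complex of length $\ell=|\Phi|$, whose end terms are the words $M$ and $M_\Phi$.

\begin{example}
Let $Q=1\xrightarrow{\beta}3\xleftarrow{\gamma}2$ and let $\alpha$ be the arrow $3\to*$. The forest of $M_\alpha$ is a root with two children. Omitting tensor signs, $C_\bullet(M_\alpha)$ is
\[
 M_\alpha\longrightarrow M_\beta M_\gamma X_\alpha\longrightarrow X_\beta M_\gamma X_\alpha\oplus M_\beta X_\gamma X_\alpha\longrightarrow X_\beta X_\gamma X_\alpha .
\]
\end{example}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Write $C_\bullet=C_\bullet(M)$. By additivity it suffices to tensor with a word $W$ and to test against a word $T$.

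\smallskip
\textbf{Proof of (1).} By Lemma~\ref{lem:basis} and \eqref{eq:antichain}, the complex $\Hom(W\otimes C_\bullet,T)$ has as basis the morphisms
\[
 \eta_S\otimes\eta_{J,K},\qquad\text{where }\ W_S\otimes M_K=T\ \text{ and }\ K\setminus\max K\subseteq J\subseteq K .
\]
By \eqref{eq:compose}, precomposition with $\id_W\otimes d$ changes neither $S$ nor $K$, and the basis vectors with given $(S,K)$ span the dual of the cube $[K\setminus\max K,\,K]$. This summand is exact unless $K=\emptyset$, in which case it is one-dimensional and lies in degree $0$. Thus $C_\bullet$ is purely left exact.

Now take $W$ to be the empty word. The cokernel of $\Hom(d_0,T)$ is then zero for $T\ne M$, and has basis $\id_M$ for $T=M$. In particular $C_\bullet$ is not contractible. If a morphism from $M$ to a direct sum of words is not a split monomorphism, its components in $\Hom(M,M)=\kk$ vanish, so it factors through $d_0$. Hence $C_\bullet$ is left almost split. Uniqueness is Lemma~\ref{lem:unique}.

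\smallskip
\textbf{Proof of (2).} Assume that $M$ is standard. We claim that every occurrence of $M'_\alpha$ as a block of consecutive letters in $W\otimes M_K$ either lies in $W$ or is the block created by a node of $\max K$. Consider its last letter $X_\alpha$. If this letter lies in $W$, so does the whole block. Otherwise, since $M$ is standard, the letter was created by a node $p\in K$ labelled $\alpha$. It is immediately preceded by the subwords coming from the $s$ children of $p$. Such a subword is a single active letter if the child is not in $K$, and it ends with a neutral letter if the child is in $K$. As the $s$ letters preceding $X_\alpha$ in $M'_\alpha$ are active, reading from right to left shows that no child of $p$ is in $K$. This proves the claim.

By Lemma~\ref{lem:basis}, a basis morphism $T\to W\otimes M_K$ creates a set of disjoint blocks $M'_\alpha$ in $W\otimes M_K$. Sorting these blocks according to the claim, we write it uniquely as $\eta_S\otimes\eta_{J,K}$ with $\eta_S:V\to W$. By \eqref{eq:antichain}, the complex $\Hom(T,W\otimes C_\bullet)$ therefore has as basis the morphisms
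\[
 \eta_S\otimes\eta_{J,K},\qquad\text{where }\ V\otimes M_J=T,\quad V_S=W\ \text{ and }\ J\subseteq K\subseteq J\cup\min(\Phi\setminus J).
\]
Composition with $\id_W\otimes d$ does not change $(V,S,J)$, and the basis vectors with given $(V,S,J)$ span the cube $[J,\,J\cup\min(\Phi\setminus J)]$. This summand is exact unless $J=\Phi$, in which case it lies in degree $\ell$. Thus $C_\bullet$ is purely right exact. Taking $W$ empty, we see that every morphism to $M_\Phi$ from a word $T\neq M_\Phi$ factors through $d_{\ell-1}$. As in (1), it follows that $C_\bullet$ is right almost split.
\end{proof}

\subsection{Standard $q$-characters}\label{sec:euler}

Let $\xi$ be a height function, so that $\xi(j)=\xi(i)-1$ for every arrow $i\to j$ of $Q$. Put
\[
 A_i:=Y_{i,\xi(i)-2}\,Y_{i,\xi(i)}\prod_{i\to j}Y_{j,\xi(j)}^{-1}\prod_{j\to i}Y_{j,\xi(j)-2}^{-1},
\]
the products being over arrows of $Q$, and let $F_i$ be further indeterminates. For $s(\alpha)=i$ we set
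\[
 \wt(M_\alpha):=Y_{i,\xi(i)-2},\qquad \wt(X_\alpha):=F_i\,Y_{i,\xi(i)}^{-1}\prod_{i\to j}Y_{j,\xi(j)} .
\]
We give the other letters weight $1$, and extend $\wt$ multiplicatively to words and additively to direct sums. Then $\wt(M'_\alpha)=F_iA_i^{-1}\wt(M_\alpha)$. This is the rule for the classes of the images under $\mathcal D_Q$ in \cite[Remark 4.12 and Proposition 7.8]{Cas}.

We quote the same two facts on $q$-characters as \cite{Cas}. Let $\chi_i$ be the truncated $q$-character of the fundamental module $L(Y_{i,\xi(i)-2})$. First, if $\mathfrak m=\prod_k Y_{i_k,\xi(i_k)-2}$, then $\tchi_q(\Delta(\mathfrak m))=\prod_k\chi_{i_k}$. Second, the truncated $T$-system reads
\begin{equation}\label{eq:Tsystem}
 Y_{i,\xi(i)}\,\chi_i=Y_{i,\xi(i)-2}\,Y_{i,\xi(i)}+\prod_{i\to j}Y_{j,\xi(j)}\prod_{j\to i}\chi_j .
\end{equation}
See \cite{Nak} for $T$-systems and \cite{HL10,HL13} for truncation. Outside Dynkin type, one uses the fusion product and the $T$-systems of \cite{Her}.

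\begin{proof}[\textbf{Proof of Theorem~\ref{thm:euler}}]
Let $i(p)$ be the source of the label of a node $p$. Since $\wt(M_J)=\mathfrak m\prod_{p\in J}F_{i(p)}A_{i(p)}^{-1}$, the left side of the identity is
\[
 \mathfrak m\sum_{J\text{ ideal}}\ \prod_{p\in J}A_{i(p)}^{-1}=\mathfrak m\prod_{k=1}^r G_{s(\alpha_k)},
\]
where $G_i$ denotes the same sum for the tree of a single letter $M_\alpha$ with $s(\alpha)=i$. An ideal of this tree is either empty, or consists of the root and an ideal of each branch. Hence $G_i=1+A_i^{-1}\prod_{j\to i}G_j$. By \eqref{eq:Tsystem}, the elements $\chi_i/Y_{i,\xi(i)-2}$ satisfy the same recursion, which has a unique solution because $Q$ is acyclic. So $\chi_i=Y_{i,\xi(i)-2}\,G_i$, and the theorem follows.
\end{proof}

\section{Comparison with the category $\RQ$}\label{sec:false}

\subsection{The generators agree}

\begin{rk}\label{rk:comparison}
The $x_i^{(t)}$ are the terms of the exceptional sequences constructed in \cite[Section 5]{Cas}, where the vertices are listed in the opposite order. To see this, let $j_1<\dots<j_r$ be the neighbours of the vertex $1$. For $1\le t\le r$ put $\gamma_t=\bdim P_1-\sum_{u\le t}\bdim P_{j_u}$. Counting paths gives, in terms of the Euler form,
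\[
 \bdim x_1^{(t)}=\gamma_t,\qquad \bdim x_i^{(t)}=\bdim P_i-\langle\gamma_t,\bdim P_i\rangle\,\gamma_t\quad(i>1).
\]
The latter vector is $s_{\gamma_t}(\bdim P_i)$ for $i\le j_t$ and $\bdim P_i$ for $i>j_t$, as in \cite[Proposition 5.4]{Cas}. For $t\ge r$ the vertex $1$ is a sink of $Q^{(t)}$. So $x_1^{(t)}=I_1$, and the other dimension vectors are the images under the simple reflection $s_1$ of those for $Q\setminus\{1\}$. This is the inductive step of \cite{Cas}. Moreover, $x_i^{(t)}$ is the push-down of a thin indecomposable representation of the universal cover of $Q$, so it is indecomposable \cite[Lemma 3.5]{Gab}. The modules therefore agree, since a real root is the dimension vector of only one indecomposable \cite{Kac}.

In particular their endomorphism rings are $\kk$. If $x_i^{(t)}\simeq x_i^{(t')}$, the map in the proof of Lemma~\ref{lem:paths}(1) is thus invertible. It factors through all intermediate terms, which are then isomorphic as well. Hence $\{z_1,\dots,z_l\}$ is the set $\pi_i^{\le t_\alpha}$ of \cite{Cas}. The factors of $M_\alpha$ are these modules and the unmarked factors of the $M_{\beta_u}$. Unwinding this recursion gives the multiset $\overline\pi_\alpha$ of \cite[(6.1)]{Cas}, with $\pi_j^{<t}$ read as $\pi_j^{\le t}\setminus\{x_j^{(t)}\}$, as it is in the proof of \cite[Proposition 6.2]{Cas}.
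\end{rk}

\subsection{Two counterexamples}

A permutation of tensor factors is not $(\kk Q)^{\otimes l}$-linear. Following the diagrams of \cite[Sections 4 and 6]{Cas}, braidings are accommodated by taking
\begin{equation}\label{eq:braided}
 \Hom(y_1\otimes\cdots\otimes y_l,\ w_1\otimes\cdots\otimes w_l)=\bigoplus_{\sigma\in\mathfrak S_l}\ \bigotimes_{k=1}^l\Hom_{\kk Q}(y_k,w_{\sigma(k)}).
\end{equation}
The morphisms of $\RQ$ are those generated by the $\eta_\alpha$ and the permutations. Since $P_{s(\alpha)}$ is a factor of $M_\alpha$, the generator $\eta_\alpha$ can only be applied to objects having this factor.

\begin{prop}\label{prop:false}
The following hold in $\RQ$.
\begin{enumerate}
\item For $Q=1\to2\to3$, no left almost split complex starting at $P_1\otimes I_2$ is right exact, and none starting at $P_1$ is purely right exact.
\item For $Q=2\leftarrow1\to3$, no left almost split complex starting at $P_1\otimes I_3$ is purely left exact.
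\end{enumerate}
\end{prop}

All three objects are of the form \eqref{eq:standard} and have endomorphism ring $\kk$.

\begin{proof}
(1) We use the notation of Example~\ref{ex:linear}. Apart from permutations, the only generator applicable to $P_1\otimes I_2$ is $\eta_\beta$. So every morphism out of this object is a split monomorphism or factors through $\eta_\beta\otimes\id$. For a left almost split complex starting there, $d_0$ and $\eta_\beta\otimes\id$ thus factor through each other, by Lemma~\ref{lem:unique}. Hence the length is positive and $d_0\eta_\alpha=0$. As $\eta_\alpha\ne0$, right exactness fails in degree $0$.

Likewise, for a left almost split complex starting at $P_1$, the maps $d_0$ and $\eta_\beta$ factor through each other. So $\id_{I_2}\otimes d_0$ kills the nonzero composite of $\eta_\alpha$ with the braiding $P_1\otimes I_2\to I_2\otimes P_1$.

(2) Let $\alpha:1\to2$ and $\gamma:1\to3$, and let $g:P_1\to I_3$ and $h:I_3\to I_1$ be the natural surjections. Up to scalars,
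\[
 \eta_\alpha=hg:P_1\to I_1,\qquad \eta_\gamma=g\otimes h:P_1\otimes I_3\to I_3\otimes I_1 .
\]
The object $P_1\otimes I_3$ has the two factorizations $M_\gamma$ and $M_\alpha\otimes I_3$. Accordingly, two generators apply to it, namely $u=hg\otimes\id$ and $v=g\otimes h$. Only permutations apply to their targets. After identifying these targets by the braiding, $u$ and $v$ lie in different summands of \eqref{eq:braided}, so they are linearly independent. It follows that
\[
 D_\bullet:\quad P_1\otimes I_3\xrightarrow{\ (u,v)\ }(I_1\otimes I_3)\oplus(I_3\otimes I_1)
\]
is left almost split. On $P_1\otimes P_1\otimes I_3$, however, we have
\[
 (g\otimes\id\otimes h)\circ(\id\otimes u)=g\otimes hg\otimes h=(g\otimes h\otimes\id)\circ(\id\otimes v).
\]
Both $g\otimes h\otimes\id=\eta_\gamma\otimes\id$ and its conjugate $g\otimes\id\otimes h$ by braidings are nonzero morphisms of $\RQ$. So the differential of $P_1\otimes D_\bullet$ is not an epimorphism, and $P_1\otimes D_\bullet$ is not left exact. Pure left exactness is invariant under homotopy, so Lemma~\ref{lem:unique} concludes the proof.
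\end{proof}

The first argument also applies to the word $M'_\alpha$ in $\RO$. Hence the hypothesis of Theorem~\ref{thm:main}(2) cannot be dropped.

\begin{rk}
Pure left exactness does survive if one adjoins to $\RO$ only the permutations $\sigma$ of whole letters. These can be moved to the end of any composite, so the morphisms between two words are spanned by the $\sigma\circ\eta_S$. The underlying permutation of factors determines $S$, because a letter $M_\alpha$ belongs to $S$ exactly when its factors do not arrive in a letter $M_\alpha$; it then determines $\sigma$. Thus the $\sigma\circ\eta_S$ lie in different summands of \eqref{eq:braided} and form a basis. The decomposition into cubes in the proof of Theorem~\ref{thm:main}(1) applies with $(\sigma,S,K)$ in place of $(S,K)$. It also shows that every morphism out of $M$ factors through $d_0$ up to a linear combination of permutations.
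\end{rk}

\end{document}
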